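# Cusp forms with a prescribed unipotent period: the constant term is the only obstruction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a semisimple group over a number field, $U$ a unipotent subgroup, and $\psi$ an automorphic character of $U$. Moy and Muić constructed cuspidal representations with a nonzero $(U,\psi)$-Fourier coefficient and prescribed Bernstein classes, provided the classes themselves force cuspidality. We remove this hypothesis. The only remaining condition is a necessary one: the Fourier coefficient must not factor through a constant term. No auxiliary ramification is introduced. The representations can be taken tempered at the archimedean places and at the prescribed finite places.

## 1. Introduction

Let $G\ne1$ be a connected semisimple group over a number field $k$. Let $U$ be a unipotent $k$-subgroup, and $\psi$ a unitary character of $[U]=U(k)\backslash U(\mathbb A)$. Give $[U]$ volume 1. An irreducible subspace $\pi\subset L^2_{\rm cusp}([G])$ is called *generic* if
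$$\varphi_\psi(g)=\int_{[U]}\varphi(ug)\overline{\psi(u)}\,du$$
is nonzero for some $\varphi\in\pi$. A Bernstein class of $G(k_v)$ is *generic* if one of its irreducible members has a nonzero $(U(k_v),\psi_v)$-equivariant functional. Throughout, "generic" refers to the given pair $(U,\psi)$.

Call $(U,\psi)$ **obstructed** if some proper $k$-parabolic subgroup $Q$ has unipotent radical $N_Q\subset U$ with $\psi|_{N_Q(\mathbb A)}=1$.

### Previous results

Let $S$ be a finite set of finite places, with $G$ and $\psi$ unramified at the other finite places. Let $\mathfrak M_v$ ($v\in S$) be generic Bernstein classes. The main theorem of Moy and Muić [MM] gives a generic cuspidal $\pi$, unramified outside $S$, with $\pi_v\in\mathfrak M_v$ for $v\in S$. It assumes:

> **(MM)** No proper $k$-parabolic subgroup has a Levi factor that contains, for every $v\in S$, a conjugate of the Levi subgroup defining $\mathfrak M_v$.

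For isotropic $G$ this excludes $S=\emptyset$, and it excludes every collection of principal series classes.

The other general constructions known to me also obtain cuspidality from a local condition.

- Henniart, Vignéras and Shahidi (see [Sh, Prop. 5.1]) and Prasad–Schulze-Pillot [PS, Thm. 4.1] use a supercuspidal component.
- Khare–Larsen–Savin [KLS, §4] use an integrable discrete series at infinity and an auxiliary prime.
- Sakellaridis–Venkatesh [SV, §16] and Ichino–Lapid–Mao [ILM, App. A] approximate local representations in the Fell topology. Cuspidality must then be supplied separately, typically by a supercuspidal place, as in Takanashi's recent work on $G_2$ [Tak].

More is known for special groups. Lindenstrauss–Venkatesh [LV] construct spherical cusp forms on split adjoint groups over $\mathbb Q$, and one of their proofs uses Whittaker functions. On $GL_n$ all cusp forms have Whittaker models, so trace formula results such as [MT] and [BP, §3.8] apply. Liu–Prasad [LP] study restriction to unipotent subgroups over finite and $p$-adic fields, where containment of unipotent radicals also plays a role.

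### New results

**Theorem A.** *The following are equivalent.*

(a) *The pair $(U,\psi)$ is not obstructed.*

(b) *There is a generic cuspidal representation of $G(\mathbb A)$.*

(c) *Let $S$ be any finite set of finite places, possibly empty. Let $\mathfrak M_v$ ($v\in S$) be any generic Bernstein classes. Let $K^S\subset G(\mathbb A_f^S)$ be any compact open subgroup with $\psi$ trivial on $U(\mathbb A_f^S)\cap K^S$. Then there are infinitely many non-isomorphic generic cuspidal $\pi$ such that:*

1. *$\pi$ has a nonzero $K^S$-fixed vector;*
2. *$\pi_\infty$ is tempered;*
3. *for $v\in S$, $\pi_v$ belongs to $\mathfrak M_v$ and is irreducibly induced from a unitary supercuspidal representation, hence is tempered.*

Taking $K^S$ to be a product of hyperspecial subgroups makes $\pi$ unramified outside $S$. The finite local components of a generic $\pi$ are automatically generic.

Hypothesis (MM) implies (a). Indeed, if $Q$ obstructs, every generic irreducible representation has a nonzero Jacquet module along $Q$, so $Q$ violates (MM). Thus Theorem A contains the theorem of Moy and Muić, and its hypothesis cannot be weakened.

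Unobstructed pairs include:

- every Whittaker datum of a quasi-split group;
- the radical of a maximal parabolic subgroup with any nontrivial character, however degenerate;
- $(U,1)$, whenever $U$ contains no unipotent radical of a proper $k$-parabolic subgroup.

For example, every split semisimple group over every number field has infinitely many Whittaker-generic cuspidal representations that are unramified at all finite places.

Let $\mathcal S_v$ be the space of smooth functions $f$ on $G(k_v)$ that satisfy $f(ug)=\psi_v(u)f(g)$ and have compact support modulo $U(k_v)$. Let $\mathcal H_v$ be its $L^2$-completion. Define $\mathcal S_\infty$ and $\mathcal S_{\rm fin}$ in the same way on $G_\infty$ and $G(\mathbb A_f)$.

**Theorem B.** *Assume that $(U,\psi)$ is not obstructed, and let $S,K^S$ be as above. For $v\in S$, let $O_v$ be an open subset of the unitary dual of $G(k_v)$ that meets the support of $\mathcal H_v$. Then infinitely many non-isomorphic generic cuspidal $\pi$ satisfy (1), (2), and $\pi_v\in O_v$ for all $v\in S$.*

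Both theorems come from a statement about the Poincaré series
$$\mathcal P(F\otimes f)(g)=\sum_{\gamma\in U(k)\backslash G(k)}(F\otimes f)(\gamma g),\qquad F\in\mathcal S_\infty,\ f\in\mathcal S_{\rm fin}.$$
These are smooth and compactly supported on $[G]$. With compatible measures, unfolding gives
$$\langle\varphi,\mathcal P(F\otimes f)\rangle=\int_{U(\mathbb A)\backslash G(\mathbb A)}\varphi_\psi\,\overline{F\otimes f}.\tag{1.1}$$
Let $L^2_\Lambda$ be the closed span of the cuspidal $\pi$ for which $\pi_\infty$ is tempered and has infinitesimal character of norm at least $\Lambda$.

**Theorem C.** *Assume that $(U,\psi)$ is not obstructed. Let $V\subset\mathcal S_{\rm fin}$ be finite-dimensional, and let $\eta,\Lambda>0$. There is a unit vector $F\in\mathcal S_\infty$ such that $f\mapsto\mathcal P(F\otimes f)$ is an isometry on $V$ and*
$$\operatorname{dist}\big(\mathcal P(F\otimes f),L^2_\Lambda\big)\le\eta\|f\|\qquad(f\in V).$$

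### Method

We take $F$ supported in a thin tube around a piece of a maximal torus. It oscillates so that its infinitesimal character is concentrated in a window of bounded size. The absence of an obstruction lets us place the torus so that the tube meets none of its relevant rational translates. This gives the isometry.

On the non-cuspidal spectrum, the infinitesimal character constrains the Satake parameters. As the window moves, the constraint at two primes equidistributes on a 2-torus, while the distribution of Satake parameters stays essentially fixed. So the non-cuspidal part is small for suitable windows.

The use of this constraint to isolate cusp forms is due to [LV]. Poincaré series of small support are used in [BS], [PS], [SV] and [MM]. Our functions $F$ are localized vectors in the spirit of Nelson–Venkatesh [NV].

## 2. Algebraic preparation

Theorem C is unchanged by restriction of scalars. In §§2–5 we therefore take $k=\mathbb Q$, and we assume that $(U,\psi)$ is not obstructed. Let $B$ be the Killing form of $\mathfrak g$.

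The group $U$ lies in the unipotent radical $N_0$ of a minimal $\mathbb Q$-parabolic subgroup $P_0=M_0N_0$. Let $A_0$ be the maximal split torus of $M_0$. For a standard parabolic subgroup $Q=M_QN_Q$ we have $\mathfrak q^\perp=\mathfrak n_Q$.

The character $\psi$ factors through the abelianization of $U$. Hence
$$\psi_\infty(\exp X)=e^{2\pi i\ell(X)}$$
for a rational linear form $\ell$ on $\mathfrak u$ that kills $[\mathfrak u,\mathfrak u]$. If $N_Q\subset U$, then $\psi$ is trivial on $N_Q(\mathbb A)$ exactly when $\ell(\mathfrak n_Q)=0$.

Since $N_{Q\cap Q'}=N_QN_{Q'}$, there is a smallest standard parabolic subgroup $P=MN$ with $N\subset U$. It may equal $G$. We have $\mathfrak u=(\mathfrak u\cap\mathfrak m)\oplus\mathfrak n$. Write $\ell=\ell_0+\ell_1$, where $\ell_0$ kills $\mathfrak n$ and $\ell_1$ kills $\mathfrak u\cap\mathfrak m$.

Let $X_P\in\mathfrak a_0$ take the value 0 on the simple roots of $M$ and 1 on the other simple roots. Put $a_r=\exp((\log r)X_P)$ for $r\ge1$. This element centralizes $M$ and normalizes $U$. The eigenspaces of $\operatorname{ad}X_P$ with eigenvalue at least 2 lie in $[\mathfrak n,\mathfrak n]$. Therefore
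$$\ell\circ\operatorname{Ad}(a_r)=\ell_0+r\ell_1.\tag{2.1}$$

**Lemma 1.** *There is a rational $Y\in\mathfrak g$ with $B(Y,\cdot)|_{\mathfrak u}=\ell_1$ such that $Y$ and $\mathfrak p_0$ generate $\mathfrak g$.*

*Proof.* The first condition defines a rational affine space with direction $\mathfrak u^\perp$. Suppose it lies in a proper standard parabolic subalgebra $\mathfrak q$. Then $\mathfrak n_Q=\mathfrak q^\perp\subset\mathfrak u$, so $\mathfrak n_Q\subset\mathfrak n$ by the choice of $P$. On $\mathfrak n_Q$ we then have $\ell=\ell_1=B(Y,\cdot)=0$, so $Q$ obstructs, a contradiction.

Hence the affine space has a rational point $Y$ outside the finitely many such $\mathfrak q$. Every rational subalgebra containing $\mathfrak p_0$ is standard parabolic, so $Y$ and $\mathfrak p_0$ generate $\mathfrak g$. ∎

The largest ideal of $\mathfrak g_{\mathbb C}$ contained in $\mathfrak p_{0,\mathbb C}$ is defined over $\mathbb Q$. Call it $\mathfrak g''$, and let $\mathfrak g'$ be the complementary ideal. Then $\mathfrak n_0\subset\mathfrak g'$ and $\mathfrak g''\subset\mathfrak m_0$. In particular $U$ and $a_r$ act trivially on $\mathfrak g''$.

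Call a pair $(\varepsilon,\xi)$, with $\varepsilon>0$ and $\xi\in\varepsilon Y+\mathfrak p_{0,\mathbb R}$, **good** if:

- **(G1)** every semisimple element of $P_0(\mathbb C)$ that fixes $\xi$ acts trivially on $\mathfrak g'$;
- **(G2)** the $\mathfrak g''$-component of $\xi$ lies in no proper subspace of $\mathfrak g''_{\mathbb R}$ defined over $\mathbb Q$.

**Lemma 2.** *For each $\varepsilon>0$, the pair $(\varepsilon,\xi)$ is good for almost every $\xi\in\varepsilon Y+\mathfrak p_{0,\mathbb R}$.*

*Proof.* Condition (G2) removes countably many proper affine subspaces. For (G1), work over $\mathbb C$ and fix a maximal torus $T_0\subset P_0$.

Every semisimple element of $P_0$ is $P_0$-conjugate into $T_0$. So if (G1) fails, then $\xi\in\operatorname{Ad}(P_0)\mathfrak l$, where $\mathfrak l=\mathfrak g^{t}$ for some $t\in T_0$ acting nontrivially on $\mathfrak g'$. There are finitely many such $\mathfrak l$. It suffices to show that each $\operatorname{Ad}(P_0)\mathfrak l$ meets $\varepsilon Y+\mathfrak p_0$ in a set that is not Zariski dense.

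Suppose otherwise. Apply generic smoothness to the map $(x,\zeta)\mapsto\operatorname{Ad}(x)\zeta$ on the reduced preimage of $\varepsilon Y+\mathfrak p_0$ in $P_0\times\mathfrak l$. We obtain $(x,\zeta)$ with
$$\operatorname{Ad}(x)\zeta\in\varepsilon Y+\mathfrak p_0,\qquad \mathfrak p_0\subset[\mathfrak p_0,\zeta]+\mathfrak l.$$
By the first relation and Lemma 1, $\zeta$ and $\mathfrak p_0$ generate $\mathfrak g$.

Put $\mathfrak r=\mathfrak p_0\cap\mathfrak l^\perp$, so that $\mathfrak p_0=(\mathfrak p_0\cap\mathfrak l)\oplus\mathfrak r$. Projecting the second relation to $\mathfrak l^\perp$ gives $\mathfrak r\subset[\mathfrak r,\zeta]$. Equality holds for dimension reasons.

The subalgebra generated by $\mathfrak r$ is thus normalized by $\zeta$, by $\mathfrak p_0\cap\mathfrak l$ and by $\mathfrak r$. It is an ideal of $\mathfrak g$ contained in $\mathfrak p_0$, so $\mathfrak r\subset\mathfrak g''$. But some root $\alpha$ of $\mathfrak g'$ has $\alpha(t)\ne1$, and one of the root spaces $\mathfrak g_{\pm\alpha}$ lies in $\mathfrak r$. This is a contradiction. ∎

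## 3. The archimedean test functions

Choose a maximally split Cartan subalgebra $\mathfrak h=\mathfrak b\oplus\mathfrak a$ of $\mathfrak g_{\mathbb R}$, with compact part $\mathfrak b$ and split part $\mathfrak a\supset\mathfrak a_0$. Then $\mathfrak h\subset\mathfrak m_{0,\mathbb R}$. Let $W$ be the complex Weyl group. Using $B$, we regard infinitesimal characters as $W$-orbits in $\mathfrak h_{\mathbb C}$. Fix a $W$-invariant norm there.

For each proper standard $Q$, fix a nontrivial cocharacter $\mu_Q$ of $A_0$ that is central in $M_Q$. Let $\dot\mu_Q\in\mathfrak a_0$ be its derivative. Choose $H\in\mathfrak h$ such that:

- **(H1)** $H$ is regular;
- **(H2)** every root that vanishes on the $\mathfrak a$-component of $H$ vanishes on $\mathfrak a$;
- **(H3)** $B(wH,\dot\mu_Q)\ne0$ for all $w\in W$ and all $Q$.

These conditions remove finitely many proper subspaces.

On a small compact neighbourhood $\Omega$ of $H$ in $\mathfrak g_{\mathbb R}$ we can write
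$$\xi=\operatorname{Ad}(g_\xi)\xi^\flat,$$
with $g_\xi\in G(\mathbb R)^0$ and $\xi^\flat\in\mathfrak h$ depending smoothly on $\xi$, and $g_H=1$. We take $\Omega$ so small that every $\xi^\flat$ satisfies (H1)–(H3). For $h\in\mathfrak h$ put $t_\xi(h)=\exp(\operatorname{Ad}(g_\xi)h)$. This is a semisimple element fixing $\xi$.

Let $\mathfrak s$ be a complement to $\mathfrak u_{\mathbb R}\oplus\mathfrak h$ in $\mathfrak g_{\mathbb R}$. After shrinking $\Omega$, the inverse function theorem gives $\delta>0$ such that, for all $\xi\in\Omega$,
$$(u,y,h)\longmapsto u\exp(y)t_\xi(h),\qquad u\in U(\mathbb R),\ y\in\mathfrak s,\ h\in\mathfrak h,\ |y|,|h|<3\delta,$$
is an open embedding. We also take $\delta$ so small that, in this range, $t_\xi(h)$ is central only for $h=0$.

Our parameters are triples $(\varepsilon,\xi,\tau)$ with
$$\varepsilon>0,\qquad \xi\in\Omega\cap(\varepsilon Y+\mathfrak p_{0,\mathbb R}),\qquad \tau\ge1,\qquad r:=\varepsilon\tau/2\pi\ge1 .$$
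Put $\psi_r(u)=\psi_\infty(a_rua_r^{-1})$. Since $B(\xi,\cdot)|_{\mathfrak u}=\varepsilon\ell_1$, equation (2.1) gives
$$\psi_r(\exp X)=e^{2\pi i\ell_0(X)+i\tau B(\xi,X)}.\tag{3.1}$$

For a smooth function $b$ on $\mathfrak s\times\mathfrak h$ supported in $\{|y|,|h|\le\delta\}$, define
$$\Phi[b]\big(u\exp(y)t_\xi(h)\big)=\psi_r(u)\,e^{i\tau(B(\xi,y)+B(\xi^\flat,h))}\,b(\tau^{1/2}y,h),$$
extended by zero. Fix one such function $b_0\neq0$. Let $F=F_{\varepsilon,\xi,\tau}$ be the positive multiple of $g\mapsto\Phi[b_0](a_r^{-1}g)$ that has norm 1. Then $F\in\mathcal S_\infty$, and $F$ is supported in $U(\mathbb R)a_rD$, where
$$D=\{\exp(y)t_\xi(h):|y|\le\delta\tau^{-1/2},\ |h|\le\delta\}.$$

Let $I_1,\dots,I_l$ be algebraically independent homogeneous generators of $\mathbb C[\mathfrak h_{\mathbb C}]^W$, of degrees $d_j$. Let $z_j$ be the central element of the enveloping algebra that acts by $I_j(\lambda)$ in infinitesimal character $\lambda$. Write $R$ for right translation.

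**Lemma 3.** *With a constant $c_0$ independent of $(\varepsilon,\xi,\tau)$,*
$$\big\|R(z_j)F-I_j(i\tau\xi^\flat)F\big\|\le c_0\,\tau^{d_j-1}.$$

*Proof.* Let $\mathcal C$ be the class of families $\Phi[b]$ in which $b$ may depend on the parameters, but $b$ and each of its derivatives are uniformly bounded.

Let $X\in\mathfrak g_{\mathbb R}$ range over a bounded set. Write
$$\exp(y)t_\xi(h)\exp(sX)=u(s)\exp(y(s))t_\xi(h(s)).$$
The derivatives $\dot u,\dot y,\dot h$ at $s=0$ are smooth in $(\xi,y,h)$ and linear in $X$. By (3.1), $R(X)$ acts on $b$ by
$$b\longmapsto\tau^{1/2}\partial_{\dot y}b+\partial_{\dot h}b+\big(2\pi i\ell_0(\dot u)+i\tau\vartheta\big)b,\qquad \vartheta=B\big(\xi,\dot u+\dot y+\operatorname{Ad}(g_\xi)\dot h\big).$$
Here $b$ is a function of $(\tilde y,h)$, and the coefficients are evaluated at $y=\tau^{-1/2}\tilde y$.

At $y=0$ we have $\dot u+\dot y+\operatorname{Ad}(g_\xi)\dot h=\operatorname{Ad}(t_\xi(h))X$, so $\vartheta=B(\xi,X)$ there. Hence $\tau^{1/2}(\vartheta-B(\xi,X))$ and its derivatives in $(\tilde y,h)$ are uniformly bounded. It follows that
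$$\tau^{-1/2}\big(R(X)-i\tau B(\xi,X)\big)\ \text{preserves }\mathcal C.\tag{3.2}$$
If $X\in\operatorname{Ad}(g_\xi)\mathfrak h$, then $\dot u=\dot y=0$ and $\operatorname{Ad}(g_\xi)\dot h=X$ everywhere. In that case
$$R(X)-i\tau B(\xi,X)\ \text{preserves }\mathcal C.\tag{3.3}$$
Both statements extend to complex $X$ by linearity.

By the Poincaré–Birkhoff–Witt theorem, write $z_j=z'+z''$. Here $z'\in S(\mathfrak h_{\mathbb C})$ has leading term $I_j$. Since $z_j$ has weight zero, $z''$ is a combination of monomials of degree at most $d_j$, each containing at least two root vectors.

Apply $\operatorname{Ad}(g_\xi)$, which fixes $z_j$. The transformed root vectors are orthogonal to $\xi$. By (3.2) each contributes a factor $\tau^{1/2}$, and each Cartan factor contributes at most $\tau$. So the transform of $z''$ maps $\mathcal C$ into $\tau^{d_j-1}\mathcal C$. By (3.3), so does the transform of $z'-I_j(i\tau\xi^\flat)$.

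Members of $\mathcal C$ have norm $O(\tau^{-\dim\mathfrak s/4})$ on $U(\mathbb R)\backslash G(\mathbb R)$, and $\|\Phi[b_0]\|\asymp\tau^{-\dim\mathfrak s/4}$. Finally, left translation by $a_r$ commutes with $R$ and multiplies all norms by the same constant. ∎

**Lemma 4.** *Fix $\xi\in\Omega$ and $\Delta>0$. For large $\tau$, every irreducible unitary representation of $G(\mathbb R)$ with infinitesimal character within $\Delta$ of $i\tau\xi^\flat$ is tempered.*

*Proof.* We may pass to the irreducible constituents under $G(\mathbb R)^0$. By reduction to real infinitesimal character [Kn, Thm. 16.10], each has the form $\operatorname{Ind}_{M'A'N'}(\sigma\otimes e^{i\beta})$. Here $\sigma$ is unitary with real infinitesimal character, and $\beta$ is real. The imaginary part of the infinitesimal character, relative to the real form $i\mathfrak b\oplus\mathfrak a$, is conjugate to $\beta$. So the number of roots vanishing on it is at least the number of roots of $M'A'$.

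This imaginary part is within $O(\Delta)$ of $\tau$ times the $\mathfrak a$-component of $\xi^\flat$. By (H2), for large $\tau$ only roots of the centralizer of $\mathfrak a$ can vanish on it. Hence $M'A'N'$ is minimal and $M'$ is compact. The representation is therefore tempered. ∎

## 4. The Poincaré map is isometric on the tube

**Lemma 5.** *Let $C\subset G(\mathbb A_f)$ be compact. There is a good pair $(\varepsilon,\xi)$ with $\xi\in\Omega$ such that, for all sufficiently large $\tau$,*
$$\langle\mathcal P(F_1\otimes f_1),\mathcal P(F_2\otimes f_2)\rangle=\langle F_1,F_2\rangle\langle f_1,f_2\rangle\tag{4.1}$$
*for all $F_i\in\mathcal S_\infty$ supported in $U(\mathbb R)a_rD$ and all $f_i\in\mathcal S_{\rm fin}$ supported in $U(\mathbb A_f)C$.*

*Proof.* By unfolding, it suffices to show that every
$$\gamma\in G(\mathbb Q)\cap U(\mathbb A)\big(a_rDD^{-1}a_r^{-1}\times CC^{-1}\big)U(\mathbb A)$$
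lies in $U(\mathbb Q)$.

Since $[U]$ is compact, we may multiply $\gamma$ on both sides by $U(\mathbb Q)$ so that both $U(\mathbb A)$-factors lie in a fixed compact set. Then $\gamma$ has bounded denominators in any fixed rational representation, with a bound depending only on $C$. In $G(\mathbb R)$ we have
$$\gamma=u\,a_rda_r^{-1}\,u',\qquad d\in DD^{-1},\tag{4.2}$$
with $u,u'$ in a fixed compact subset of $U(\mathbb R)$. The element $d$ is within $O(\tau^{-1/2})$ of some $t_\xi(h)$ with $|h|\le2\delta$.

*Step 1: $\gamma\in P_0$.* Let $E=\bigwedge^{\dim\mathfrak n_0}\mathfrak g$, and let the rational vector $v_0$ span $\bigwedge^{\dim\mathfrak n_0}\mathfrak n_0$. The stabilizer of the line through $v_0$ is $P_0$, and $U$ fixes $v_0$. Moreover $a_rv_0=r^ev_0$, where $e$ is the largest eigenvalue of $X_P$ on $E$.

Use a bar for the quotient of $E$ by this line. Then
$$\overline{\gamma v_0}=u\,(r^{-e}a_r)\,\overline{dv_0}.$$
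The operators $u\,(r^{-e}a_r)$ are bounded uniformly for $r\ge1$. Since $t_H(h)\in P_0(\mathbb R)$, the vector $\overline{dv_0}$ is uniformly small when $\xi$ is near $H$ and $\tau$ is large. On the other hand, $\overline{\gamma v_0}$ lies in a lattice depending only on $C$.

Hence there is a neighbourhood $\Omega_C\subset\Omega$ of $H$ such that $\overline{\gamma v_0}=0$ for $\xi\in\Omega_C$ and large $\tau$. Then $\gamma$ and $d$ lie in $P_0(\mathbb R)$.

Since $H\in\mathfrak p_{0,\mathbb R}$, Lemma 2 with small $\varepsilon$ gives a good pair with $\xi\in\Omega_C$. Fix it.

*Step 2: $\gamma\in U$.* Suppose there are $\tau_j\to\infty$ and $\gamma_j\notin U(\mathbb Q)$ of the form (4.2). Passing to a subsequence, we have $d_j\to t=t_\xi(h)\in P_0(\mathbb R)$ with $|h|\le2\delta$. By (G1), $t$ acts trivially on $\mathfrak g'$.

On $\mathfrak g''$ we have $\operatorname{Ad}\gamma_j=\operatorname{Ad}d_j\to\operatorname{Ad}t$. The denominators are bounded, so $\operatorname{Ad}t|_{\mathfrak g''}$ is rational. It fixes the $\mathfrak g''$-component of $\xi$, so it is the identity by (G2). Thus $t$ is central, and $t=1$.

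Write $d_j=m_jn_j\in M(\mathbb R)N(\mathbb R)$, so that $m_j\to1$. Since $a_r$ centralizes $M$ and normalizes $N\subset U$, we get $\gamma_j\in u_jm_jU(\mathbb R)$.

By Chevalley's theorem and the unipotence of $U$, there is a rational vector $v_U$ in a representation of $G$ whose stabilizer is exactly $U$. Then
$$\gamma_jv_U-v_U=u_j(m_jv_U-v_U)\longrightarrow0 .$$
The left side lies in a fixed lattice. So $\gamma_j\in U(\mathbb Q)$ for large $j$, a contradiction. ∎

## 5. Proof of Theorem C

Let $f_1,\dots,f_n$ be an orthonormal basis of $V$, fixed by a compact open subgroup $L\subset G(\mathbb A_f)$. By Chebotarev's theorem, we can choose primes $p\ne q$ at which $G$ is split and $L$ contains hyperspecial subgroups $K_p,K_q$.

For $v=p,q$ choose a split maximal torus $A_v\supset A_0$ of $G_{\mathbb Q_v}$. A Satake parameter at $v$ is a Weyl orbit of unramified characters $\chi_v$ of $A_v(\mathbb Q_v)$.

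We use the following consequence of Langlands' spectral decomposition [MW, Chs. V–VI]. The orthogonal complement of $L^2_{\rm cusp}$ is a direct integral of irreducible representations, each a subquotient of a normalized induction $\operatorname{Ind}_{Q(\mathbb A)}^{G(\mathbb A)}\sigma$. Here $Q$ is proper and standard, and $\sigma$ is an irreducible automorphic representation of $M_Q(\mathbb A)$, not necessarily unitary. This covers both the continuous and the residual spectrum. Call such subquotients *Eisenstein*.

The next lemma is a form of the observation of [LV].

**Lemma 6.** *There is an integer $m\ge1$, depending only on $L$, with the following property. If $\pi$ is Eisenstein and $\pi^L\ne0$, then*
$$\chi_v(\mu_Q(v))^m=v^{-mB(\lambda,\dot\mu_Q)}\qquad(v=p,q)\tag{5.1}$$
*for some proper standard $Q$ and some representatives $\lambda,\chi_p,\chi_q$ of the infinitesimal character and the Satake parameters of $\pi$.*

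*Proof.* Take $Q,\sigma$ as above. Let $\omega$ be the central character of $\sigma$ composed with $\mu_Q$. It is a character of $\mathbb Q^\times\backslash\mathbb A^\times$.

Choose representatives $g_i$ for the finite set $Q(\mathbb A_f)\backslash G(\mathbb A_f)/L$. The induced representation has a nonzero $L$-fixed vector, which is nonzero at some $g_i$. Hence $\omega$ is trivial on $\mu_Q^{-1}(\bigcap_i g_iLg_i^{-1})$. This is an open subgroup of $\widehat{\mathbb Z}^\times$ independent of $\sigma$.

Let $m$ be a common multiple of the indices of these subgroups as $Q$ varies. Then $\omega^m=|\cdot|^{ms}$, where $s$ is defined by $\omega(x)=x^s$ on $\mathbb R_{>0}$.

Normalized induction preserves infinitesimal characters and cuspidal supports. So we may take $\lambda$ to represent the infinitesimal character of $\sigma_\infty$, and $\chi_v$ to represent the cuspidal support of $\sigma_v$. Then $s=B(\lambda,\dot\mu_Q)$ and $\omega_v(v)=\chi_v(\mu_Q(v))$, which gives (5.1). ∎

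Put $\varphi_i=\mathcal P(F_{\varepsilon,\xi,\tau}\otimes f_i)$. Let $\nu$ be the sum of the spectral measures of the $\varphi_i$. Let $\nu_{\rm nc}\le\nu$ be the corresponding sum for their non-cuspidal parts. Both measures are carried by representations with $L$-fixed vectors.

For $\Delta>0$, let $\mathcal N$ be the set of $\pi$ whose infinitesimal character $W\lambda_\pi$ is within $\Delta$ of $i\tau\xi^\flat$.

**Step 1: choice of the window.** The map $I=(I_j)$ is proper, separates $W$-orbits, and is locally biholomorphic at regular points. By (H1) and compactness, there is $c>0$ with
$$|I(\lambda)-I(i\xi^\flat)|\ge c\min\big(1,\operatorname{dist}(W\lambda,i\xi^\flat)\big)\qquad(\lambda\in\mathfrak h_{\mathbb C},\ \xi\in\Omega).$$

Suppose that (4.1) holds for a set $C$ with all $f_i$ supported in $U(\mathbb A_f)C$. Then $\nu$ has mass $n$. Apply the last inequality to $\lambda_\pi/\tau$. Since $R(z_j)F$ is supported in the same tube as $F$, Lemma 3 and (4.1) give
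$$c^2\int\min\big(\tau,\operatorname{dist}(W\lambda_\pi,i\tau\xi^\flat)\big)^2d\nu\le\sum_j\tau^{2-2d_j}\int|I_j(\lambda_\pi)-I_j(i\tau\xi^\flat)|^2d\nu\le l\,c_0^2\,n .$$
We can therefore fix $\Delta$, independently of $C,\varepsilon,\xi,\tau$, so that
$$\nu(\mathcal N^c)\le\eta^2/2\tag{5.2}$$
whenever (4.1) holds for such a $C$ and $\tau\ge\Delta$.

**Step 2: test functions at $p$ and $q$.** Let $\mathcal X$ be the closure of the set of pairs of Satake parameters of unitary spherical representations at $p$ and $q$. It is compact. By the Stone–Weierstrass theorem, the Satake transforms $\widehat T$ of spherical Hecke operators $T$ at $p,q$ are dense in $C(\mathcal X)$.

Let $\mathbb T$ be the unit circle, and write $\operatorname{ph}(z)=z/|z|$. Put
$$\mathbf e(t)=(p^{imt},q^{imt})\in\mathbb T^2.$$
Choose $\Delta'$ such that $|B(\lambda,\dot\mu_Q)|\le\Delta'$ for all $|\lambda|\le\Delta$ and all $Q$. Let $J$ be $|W|^2$ times the number of proper standard parabolic subgroups. Choose $\eta'>0$ with $4nJ^2\eta'\le\eta^2/2$.

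The arc $\mathbf e([-\Delta',\Delta'])$ is compact and has Haar measure zero. So there is a continuous $\rho\ge0$ on $\mathbb T^2$ with $\rho\ge1$ on this arc and $\int\rho\le\eta'$. For $\theta\in\mathbb T^2$ define $g_\theta\in C(\mathcal X)$ by
$$g_\theta(\chi_p,\chi_q)=\sum_{Q,w,w'}\rho\Big(\theta\cdot\big(\operatorname{ph}((w\chi_p)(\mu_Q(p)))^m,\ \operatorname{ph}((w'\chi_q)(\mu_Q(q)))^m\big)\Big).$$
Here $w,w'$ run over the Weyl groups at $p,q$, so there are $J$ terms. For every $x\in\mathcal X$,
$$\int_{\mathbb T^2}g_\theta(x)\,d\theta\le J\eta'.\tag{5.3}$$

The family $\{g_\theta\}$ is compact in $C(\mathcal X)$. Choose a finite set $\mathcal T$ of Hecke operators such that each $g_\theta$ is uniformly within $\eta'$ of some $\widehat T$ with $T\in\mathcal T$.

**Step 3: choice of the torus.** Choose a compact $C$ such that all $f_i$ and all $R(T)f_i$, for $T\in\mathcal T$, are supported in $U(\mathbb A_f)C$. Fix the pair $(\varepsilon,\xi)$ given by Lemma 5. From now on only $\tau$ varies.

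Let $\nu_0$ be the sum of the spectral measures on $\mathcal X$ of the vectors $f_i$ in the completion of $\mathcal S_{\rm fin}$. It has mass $n$ and does not depend on $\tau$. For large $\tau$, (4.1) gives
$$\int\widehat T\,d\nu=\sum_i\langle R(T)f_i,f_i\rangle=\int\widehat T\,d\nu_0\qquad(T\in\mathcal T).$$
Hence
$$\int g_\theta\,d\nu\le\int g_\theta\,d\nu_0+2n\eta'\qquad(\theta\in\mathbb T^2).\tag{5.4}$$

**Step 4: choice of the frequency.** Let $\pi\in\mathcal N$ be unitary and Eisenstein, with $\pi^L\neq0$. In (5.1) we then have
$$B(\lambda,\dot\mu_Q)=i\tau\kappa+z,\qquad |z|\le\Delta',\qquad \kappa=B(w\xi^\flat,\dot\mu_Q)$$
for some $w\in W$. By (H3), $\kappa\ne0$.

By (5.1) and the compactness of $\mathcal X$, the real part of $B(\lambda,\dot\mu_Q)$ is bounded independently of $\pi$ and $\tau$. So for large $\tau$ only real $\kappa$ can occur. Let $\mathcal K$ be the set of real numbers of the form $B(w\xi^\flat,\dot\mu_Q)$. It has at most $J$ elements, all nonzero.

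Taking phases in (5.1) shows that one term of $g_{\mathbf e(\kappa\tau)}(\pi)$ equals $\rho(\mathbf e(-\operatorname{Im}z))$, which is at least 1. Together with (5.4), this gives
$$\nu_{\rm nc}(\mathcal N)\le\sum_{\kappa\in\mathcal K}\int g_{\mathbf e(\kappa\tau)}\,d\nu_0+2nJ\eta'.$$

Since $\log p/\log q$ is irrational, each curve $\tau\mapsto\mathbf e(\kappa\tau)$ is equidistributed in $\mathbb T^2$. By (5.3), the sum on the right has limiting mean value at most $nJ^2\eta'$ in $\tau$. So there are arbitrarily large $\tau$ with
$$\nu_{\rm nc}(\mathcal N)\le4nJ^2\eta'\le\eta^2/2.\tag{5.5}$$

Take such a $\tau$ large enough. By Lemma 4, and since $\xi^\flat\ne0$, every cuspidal $\pi\in\mathcal N$ lies in $L^2_\Lambda$. Then (5.2) and (5.5) give
$$\sum_i\operatorname{dist}(\varphi_i,L^2_\Lambda)^2\le\nu(\mathcal N^c)+\nu_{\rm nc}(\mathcal N)\le\eta^2 .$$
The estimate in Theorem C follows by the Cauchy–Schwarz inequality. The isometry is (4.1). ∎

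## 6. Proofs of Theorems B and A

We return to a general number field $k$.

### Proof of Theorem B

Let $f^S$ be the function equal to $\psi(u)$ at $ux\in U(\mathbb A_f^S)K^S$ and zero elsewhere, scaled to have norm 1. It is well defined by the assumption on $K^S$.

Fix $\Lambda$. Let $\Pi$ be the set of $S$-components of the generic irreducible subspaces of $L^2_\Lambda$ that have nonzero $K^S$-fixed vectors.

Take a unit vector $f_S\in\bigotimes_{v\in S}\mathcal S_v$, a compact set $C_S\subset\prod_{v\in S}G(k_v)$ containing 1, and $0<\eta<1$. The translates of $f=f_S\otimes f^S$ by $C_S$ span a finite-dimensional space $V$. Apply Theorem C, and let $\varphi$ be the projection of $\mathcal P(F\otimes f)$ to $L^2_\Lambda$. Then $\varphi\ne0$ and
$$|\langle R(g)\varphi,\varphi\rangle-\langle R(g)f_S,f_S\rangle|\le\eta^2\qquad(g\in C_S).$$

Decompose $L^2_\Lambda$ into orthogonal irreducible subspaces. Each one in which $\varphi$ has a nonzero component has a $K^S$-fixed vector, and it is generic by (1.1). Hence $\Pi$ is nonempty, and $\bigotimes_{v\in S}\mathcal H_v$ is weakly contained in $\Pi$.

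The support of $\bigotimes_{v\in S}\mathcal H_v$ therefore lies in the closure of $\Pi$. So $\Pi$ meets $\prod_{v\in S}O_v$. Letting $\Lambda\to\infty$ gives infinitely many representations. ∎

### A local lemma

**Lemma 7.** *Let $\mathfrak M$ be a generic Bernstein class of $G(k_v)$. There is an open subset of the unitary dual that meets the support of $\mathcal H_v$ and whose members all lie in $\mathfrak M$ and are irreducibly induced from unitary supercuspidal representations.*

*Proof.* In this proof all groups are groups of $k_v$-points.

Let $\mathfrak M$ be given by a Levi subgroup $M$ and an orbit $\mathcal D$ of supercuspidal representations under unramified twists. Let $W_{\mathcal D}$ be the stabilizer of $\mathcal D$ in $N_G(M)/M$, and let $P$ be a parabolic subgroup with Levi factor $M$. The centre of the block is $\mathbb C[\mathcal D]^{W_{\mathcal D}}$ [Be].

The group $W_{\mathcal D}$ acts faithfully on $\mathcal D$. The representation $\operatorname{Ind}_P^G\sigma$ is irreducible for $\sigma$ in a nonempty Zariski open subset of $\mathcal D$ [Re, VI.8.5]. So there is a nonzero $z\in\mathbb C[\mathcal D]^{W_{\mathcal D}}$ such that, whenever $z(\sigma)\ne0$, the stabilizer of $\sigma$ is trivial and $\operatorname{Ind}_P^G\sigma$ is irreducible. Extend $z$ by zero to the other blocks.

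*The component $\mathcal S_v(\mathfrak M)$ is nonzero.* A generic irreducible $\pi\in\mathfrak M$ embeds in $\operatorname{Ind}_U^G\psi_v$. Integration over $U\backslash G$ then gives a nonzero map from $\mathcal S_v$ to the Hermitian dual of $\pi$. This dual lies in $\mathfrak M$, because $\mathcal D$ contains a unitary representation.

*The element $z$ is injective on $C_c^\infty(G)(\mathfrak M)$.* Here $G$ acts by right translation. Put $\check h(g)=h(g^{-1})$. For a vector $x$ in a smooth representation $\pi$, the map $h\mapsto\pi(\check h)x$ is equivariant.

Suppose $h\in C_c^\infty(G)(\mathfrak M)$ and $zh=0$. Then $\check h$ kills $\operatorname{Ind}_P^G\sigma$ when $z(\sigma)\ne0$, and hence for all $\sigma\in\mathcal D$ by continuity. It also kills the irreducible representations outside $\mathfrak M$. So it kills all irreducible representations, and $h=0$.

*The element $z$ is injective on $\mathcal S_v(\mathfrak M)$.* Lift $f\in\mathcal S_v(\mathfrak M)$ to $h\in C_c^\infty(G)(\mathfrak M)$ under the surjection $h\mapsto\int_Uh(u\,\cdot)\overline{\psi_v(u)}\,du$. Suppose $zf=0$. Then $e(zh)=0$, where $e$ is left averaging against $\overline{\psi_v}$ over a sufficiently large compact open subgroup of $U$. The operator $e$ commutes with $z$, so $eh=0$ by the previous step. Since $eh$ also lifts $f$, we get $f=0$.

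*A point of the support.* Take $f\ne0$ in $\mathcal S_v(\mathfrak M)$. Then $\|zf\|>0$, so $z$ is nonzero on some $\pi_0$ in the support of $\mathcal H_v$. Thus $\pi_0=\operatorname{Ind}_P^G\sigma_0$ with $z(\sigma_0)\ne0$.

Since $U$ is amenable, $\mathcal H_v$ is weakly contained in $L^2(G)$. So $\pi_0$ is tempered [CHH]. By irreducibility we also have $\pi_0\cong\operatorname{Ind}_{\bar P}^G\sigma_0$. Hence $\sigma_0$ is a quotient of the normalized Jacquet modules of $\pi_0$ along both $P$ and $\bar P$.

By Casselman's criterion [Wa, Prop. III.2.2], the real part of the central character of $\sigma_0$ lies in the closed cone spanned by the roots of $P$, and also in the opposite cone. It is therefore zero, and $\sigma_0$ is unitary.

*A neighbourhood.* Write $\sigma^*$ for the Hermitian dual of $\sigma$. We have $\sigma_0^*=\sigma_0$, and $\sigma_0$ has trivial stabilizer. So it has an open neighbourhood $\mathcal O\subset\mathcal D$ that is stable under $*$, is disjoint from its nontrivial $W_{\mathcal D}$-translates, and on which $z\neq0$.

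Cuspidal support is continuous on the unitary dual [Tad]. Hence the unitary $\pi$ with cuspidal support in $\mathcal O$ form an open neighbourhood of $\pi_0$. Each of them equals $\operatorname{Ind}_P^G\sigma$ for some $\sigma\in\mathcal O$. Since $\pi$ is Hermitian, $\sigma^*=w\sigma$ for some $w\in W_{\mathcal D}$. The choice of $\mathcal O$ forces $w=1$, so $\sigma$ is unitary. ∎

### Proof of Theorem A

The implication (a)⇒(c) is Theorem B applied to the open sets of Lemma 7.

For (c)⇒(b), take $S=\emptyset$ and $K^S$ sufficiently small.

For (b)⇒(a), suppose that $Q$ obstructs. Choose a minimal parabolic subgroup $P_0$ whose unipotent radical $N_0$ contains $U$. From $N_Q\subset N_0$ we get $Q\supset P_0\supset U$, so $N_Q$ is normal in $U$. The integral defining $\varphi_\psi$ then has the constant term of $\varphi$ along $Q$ as an inner integral. It vanishes for every cusp form. ∎

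## References

- [Be] J. Bernstein, *Le « centre » de Bernstein* (rédigé par P. Deligne), in Représentations des groupes réductifs sur un corps local, Hermann, 1984.
- [BP] R. Beuzart-Plessis, *Archimedean theory and ε-factors for the Asai Rankin–Selberg integrals*, arXiv:1812.00053.
- [BS] M. Burger, P. Sarnak, *Ramanujan duals II*, Invent. Math. 106 (1991).
- [CHH] M. Cowling, U. Haagerup, R. Howe, *Almost $L^2$ matrix coefficients*, J. reine angew. Math. 387 (1988).
- [ILM] A. Ichino, E. Lapid, Z. Mao, *On the formal degrees of square-integrable representations of odd special orthogonal and metaplectic groups*, Duke Math. J. 166 (2017).
- [KLS] C. Khare, M. Larsen, G. Savin, *Functoriality and the inverse Galois problem*, Compos. Math. 144 (2008).
- [Kn] A. Knapp, *Representation Theory of Semisimple Groups*, Princeton, 1986.
- [LP] D. Liu, D. Prasad, *Restricting representations of finite and p-adic reductive groups to unipotent subgroups*, arXiv:2611.39867.
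- [LV] E. Lindenstrauss, A. Venkatesh, *Existence and Weyl's law for spherical cusp forms*, Geom. Funct. Anal. 17 (2007).
- [MM] A. Moy, G. Muić, *On existence of generic cusp forms on semisimple algebraic groups*, Trans. Amer. Math. Soc. 370 (2018), 4731–4757; arXiv:1505.06757.
- [MT] J. Matz, N. Templier, *Sato–Tate equidistribution for families of Hecke–Maass forms on SL(n,ℝ)/SO(n)*, arXiv:1505.07285.
- [MW] C. Mœglin, J.-L. Waldspurger, *Spectral Decomposition and Eisenstein Series*, Cambridge, 1995.
- [NV] P. Nelson, A. Venkatesh, *The orbit method and analysis of automorphic forms*, Acta Math. 226 (2021).
- [PS] D. Prasad, R. Schulze-Pillot, *Generalised form of a conjecture of Jacquet and a local consequence*, J. reine angew. Math. 616 (2008).
- [Re] D. Renard, *Représentations des groupes réductifs p-adiques*, Soc. Math. France, 2010.
- [Sh] F. Shahidi, *A proof of Langlands' conjecture on Plancherel measures; complementary series for p-adic groups*, Ann. of Math. 132 (1990).
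- [SV] Y. Sakellaridis, A. Venkatesh, *Periods and harmonic analysis on spherical varieties*, Astérisque 396 (2017).
- [Tad] M. Tadić, *Geometry of dual spaces of reductive groups (non-archimedean case)*, J. Analyse Math. 51 (1988).
- [Tak] Y. Takanashi, *Endoscopic description of the local Langlands correspondence for $G_2$*, arXiv:2609.19439.
- [Wa] J.-L. Waldspurger, *La formule de Plancherel pour les groupes p-adiques (d'après Harish-Chandra)*, J. Inst. Math. Jussieu 2 (2003).
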